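\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tv}[1]{\Bigl\|#1\Bigr\|}

\begin{document}

\title{Rounding Equilibria in Anonymous Games: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Daskalakis and Papadimitriou derived their PTAS for two-strategy anonymous games from a rounding theorem: the expectations of any number of independent indicators can be moved to nearby multiples of $1/k$ so that their sum, and every sum omitting one of them, changes by $O(k^{-1/2})$ in total variation distance. We prove this theorem from scratch, with one derivative and one application of the Cauchy--Schwarz inequality. No Poisson, normal or binomial approximation theorem is used. The proof gives the stronger bound $10/k$, which is optimal up to the constant.
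\end{abstract}

\section{Introduction}

A million commuters toss biased coins every morning to choose between the car and the train. Would anybody notice if each bias had to be a whole percentage? Suppose that a commuter cares about her own choice and about {\em how many} others drive, but not about who they are, so that the game is {\em anonymous}. Then all that matters to her is the distribution of a sum of independent indicators. The question is whether a million small rounding errors can be kept from adding up in that distribution.

Daskalakis and Papadimitriou \cite[Theorem 3.1]{DP07} discovered that they can: rounding to multiples of $1/k$ need cost only $O(k^{-1/2})$ in total variation distance, whatever the number of players. This is the main theorem of their paper, and it yields a polynomial-time approximation scheme (PTAS) for Nash equilibria of two-strategy anonymous games. (Their other result, on pure equilibria of Lipschitz games, is independent of it and is not our subject; see \cite{AS}.) The PTAS has since been extended to any fixed number of strategies \cite{DP08} and made much faster \cite{Das08,DKS}. For recent hardness results see \cite{Liu,Cheng}.

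How is the rounding theorem proved? The argument of \cite{DP07} cuts $[0,1]$ into four regions and rounds in two different ways. It compares the sums with Poisson and translated Poisson distributions, using results obtained by Stein's method \cite{BHJ,Rollin,BL}, and it treats separately the case in which a middle region contains few variables. As written it reaches $O(k^{-1/4})$; the refinement to $O(k^{-1/2})$ and the sums omitting one variable are left without details. The simplest route to the exponent $1/2$ that we know can be extracted from the later paper \cite{DP15}. It uses Poisson approximation \cite{BH} near $0$ and $1$, and Ehm's binomial approximation \cite{Ehm} on each interval of an irregular partition of the rest. In both proofs much of the work is done inside the quoted approximation theorems.

{\em In this paper we give a one-page, self-contained proof of the rounding theorem, with the error improved to $10/k$.} We compare the two sums directly. It turns out that almost nothing about the rounding matters: it is enough to keep the total of the probabilities up to $1/2$, and the total of those above $1/2$, nearly unchanged. There is no finer partition, no matching of variances, and no distinction between few and many variables.

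Our ingredients are classical. The reflection at $1/2$, the mean-preserving rounding and the passage to equilibria come from \cite{DP07}, and the matching step of the algorithm from \cite{DP08}. Writing an indicator as a product of two is binomial thinning, a relative of the extraction of Bernoulli parts used for local limit theorems \cite{McD}. Lemma~\ref{lem:coins} is a known kind of smoothness estimate. Its proof is the degree-two case of the Krawtchouk orthogonality argument, for which see Roos \cite{Roos}. Differentiating along a segment of parameters is also standard. The closest use we know is by Kontorovich \cite{Kon}, who bounds the terms of the derivative one by one and so obtains an estimate in terms of $\sum_i|p_i-q_i|$, which for rounding grows with $n$. He also reports a bound of Tasto in terms of means and variances, whose source we have not seen, and an inequality like our Lemma~\ref{lem:compare} may well follow from bounds of that kind. Our contribution is the short proof, which rests on the cancellation that appears when one thins first and differentiates afterwards.

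\subsection{Definitions and Notation}

The {\em total variation distance} between the distributions of integer random variables $X$ and $Y$ is
\[
\|X-Y\|=\max_{A\subseteq\mathbb{Z}}\bigl|\Pr[X\in A]-\Pr[Y\in A]\bigr|,
\]
or equivalently half their $\ell_1$ distance. It bounds $|\E u(X)-\E u(Y)|$ for every function $u$ with values in $[0,1]$. Adding an independent variable to both $X$ and $Y$ cannot increase it. Hence, by the triangle inequality,
\begin{equation}\label{eq:add}
\|(X+X')-(Y+Y')\|\le\|X-Y\|+\|X'-Y'\|
\end{equation}
whenever $X'$ is independent of $X$ and $Y'$ is independent of $Y$.

A {\em two-strategy anonymous game} has players $[n]=\{1,\dots,n\}$, $n\ge2$, and utility functions $u^i_1,u^i_2:\{0,\dots,n-1\}\to[0,1]$. Player $i$ receives $u^i_a(m)$ if she plays $a$ and $m$ of the others play $2$. A {\em mixed strategy profile} is a vector $p\in[0,1]^n$, where player $i$ plays $2$ with probability $p_i$, independently of the others. It is an {\em $\epsilon$-Nash equilibrium} if every strategy that a player uses with positive probability has expected utility within $\epsilon$ of her best. Such a profile is in particular $\epsilon$-approximate in the sense of \cite{DP07}.

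\section{Approximate Mixed Nash Equilibria}

\subsection{The Rounding Theorem}

\begin{theorem}\label{thm:main}
For every $p_1,\dots,p_n\in[0,1]$ and every integer $k\ge1$ there are $q_1,\dots,q_n\in[0,1]$ such that:
\begin{enumerate}
\item $|q_i-p_i|<1/k$ for all $i$;
\item every $q_i$ is an integer multiple of $1/k$;
\item if $X_1,\dots,X_n$ are independent indicators with $\E X_i=p_i$, and $Y_1,\dots,Y_n$ are independent indicators with $\E Y_i=q_i$, then
\[
\tv{\sum_i X_i-\sum_i Y_i}\le\frac{10}{k}
\qquad\text{and, for all $j\in[n]$,}\qquad
\tv{\sum_{i\ne j}X_i-\sum_{i\ne j}Y_i}\le\frac{10}{k}.
\]
\end{enumerate}
\end{theorem}

\noindent Since $1/k\le k^{-1/2}$, this contains Theorem 3.1 of \cite{DP07}. The approximation scheme follows as it does there, with exponent $O(1/\epsilon)$ in place of $O(1/\epsilon^2)$.

\begin{corollary}\label{cor:ptas}
For $0<\epsilon<1$, an $\epsilon$-Nash equilibrium of a two-strategy anonymous game with $U$-bit utilities can be found in time $n^{O(1/\epsilon)}\,\mathrm{poly}(U)$.
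\end{corollary}

\begin{proof}
Let $k=\lceil20/\epsilon\rceil$. Take an exact equilibrium $p$, which exists by Nash's theorem \cite{Nash}, and round it to $q$ by Theorem~\ref{thm:main}. Properties 1 and 2 force $q_i=p_i$ when $p_i\in\{0,1\}$, so every strategy used in $q$ is a best response to $p$. By Property 3, the expected utility of each pure strategy of each player changes by at most $10/k\le\epsilon/2$. Thus $q$ is an $\epsilon$-Nash equilibrium.

To find such a profile, try each of the at most $(n+1)^k$ vectors $(n_0,\dots,n_k)$ of nonnegative integers with sum $n$, and create $n_\ell$ slots labelled $\ell/k$ for each $\ell$. Join a player to a slot if every strategy in the support of its label is within $\epsilon$ of her best against opponents who play the labels of the other $n-1$ slots. This is tested exactly, in polynomial time, by convolving $n-1$ Bernoulli distributions. Every perfect matching of players to slots is an $\epsilon$-Nash equilibrium, and the vector that counts the values in $q$ admits one.
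\end{proof}

\noindent{\bf Remark:} The order $1/k$ cannot be improved. If $p_1=1/(2k)$ and all other $p_i$ vanish, then $\Pr[\sum_iX_i=0]=1-1/(2k)$. For multiples $q_i$ of $1/k$, the probability $\Pr[\sum_iY_i=0]=\prod_i(1-q_i)$ is either $1$ or at most $1-1/k$. So the distance is at least $1/(2k)$.

\medskip\noindent{\bf Proof Technique:} An indicator with expectation $p\le2/3$ can be sampled in two stages: it becomes {\em active} with probability $3p/2$, and if active it tosses a coin of bias $2/3$. Changing the $p_i$'s then affects only the number $N$ of coins tossed. When the $p_i$'s move with their total held fixed, the first-order effects cancel. What remains is one second-order term for each active indicator, and $N$ coins smooth each such term down to $O(1/k)\cdot O(1/N)$. The two occurrences of $N$ cancel, and this is why $n$ does not appear in the bound.

\subsection{Binomial Smoothing}

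Let $\xi_1,\xi_2,\dots$ be independent indicators with expectation $2/3$. Fix a set $A\subseteq\mathbb{Z}$ and define, for $m\ge0$,
\[
F(m)=\Pr[\xi_1+\dots+\xi_m\in A],\qquad D(m)=F(m+1)-F(m).
\]

\begin{lemma}\label{lem:coins}
$|D(m)|\le2/3$ for all $m\ge0$, and $|D(m)-D(m-1)|\le2/m$ for all $m\ge1$.
\end{lemma}

\begin{proof}
The first bound holds because an extra coin changes the sum with probability $2/3$.

For the second, let $W$ be the indicator of the event $\xi_1+\dots+\xi_{m+1}\in A$, and let $\eta_i=3\xi_i-2$, so that $\E\eta_i=0$ and $\E\eta_i^2=2$. The variable $1-\eta_i$ equals $3$ when $\xi_i=0$, an event of probability $1/3$, and vanishes otherwise. Multiplying by it inside an expectation therefore conditions on $\xi_i=0$, that is, it removes one coin. So for distinct $i,j\le m+1$,
\[
\E W=F(m+1),\qquad \E[(1-\eta_i)W]=F(m),\qquad \E[(1-\eta_i)(1-\eta_j)W]=F(m-1),
\]
and consequently
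\[
\E[\eta_i\eta_jW]=F(m+1)-2F(m)+F(m-1)=D(m)-D(m-1).
\]
Let $H$ be the average of the $\binom{m+1}{2}$ products $\eta_i\eta_j$, $i<j\le m+1$. These products are pairwise orthogonal, with mean $0$ and second moment $4$. Hence $\E H=0$ and $\E H^2=4/\binom{m+1}{2}\le8/m^2$. Since $|W-\frac12|=\frac12$, the Cauchy--Schwarz inequality gives
\[
|D(m)-D(m-1)|=\bigl|\E[H(W-\tfrac12)]\bigr|\le\tfrac12\sqrt{\E H^2}\le\frac2m.\qedhere
\]
\end{proof}

\noindent The next lemma is the heart of the proof. Note that the absolute value is {\em outside} the sum.

\begin{lemma}\label{lem:compare}
Let $\{X_i\}$ and $\{Y_i\}$ be two finite families of independent indicators, with expectations $p_i$ and $q_i$ in $[0,2/3]$. If $|q_i-p_i|\le\delta$ for all $i$, then
\[
\tv{\sum_iX_i-\sum_iY_i}\le\Bigl|\sum_i(q_i-p_i)\Bigr|+3\delta.
\]
\end{lemma}

\begin{proof}
Fix $A$, and put $d_i=q_i-p_i$. For $t\in[0,1]$, let the $Z_i$ be indicators, independent of each other and of the coins, with $\E Z_i=\frac32(p_i+td_i)\in[0,1]$. Let $N=\sum_iZ_i$. The products $Z_i\xi_i$ are independent indicators with expectations $p_i+td_i$. Given the $Z_i$'s, their sum is a sum of $N$ coins. Therefore the polynomial
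\[
\phi(t)=\Pr\Bigl[\sum_iZ_i\xi_i\in A\Bigr]=\E F(N)
\]
satisfies $\phi(0)=\Pr[\sum_iX_i\in A]$ and $\phi(1)=\Pr[\sum_iY_i\in A]$.

Conditioning on the variables other than $Z_i$ shows that $\E F(N)$ is an affine function of $\E Z_i$, with slope $\E D(N-Z_i)$. By the chain rule,
\[
\phi'(t)=\frac32\,\E\sum_id_i\,D(N-Z_i).
\]
Now $D(N-Z_i)$ is $D(N)$ if $Z_i=0$ and $D(N-1)$ if $Z_i=1$. So, for every outcome,
\[
\sum_id_i\,D(N-Z_i)=D(N)\sum_id_i\;-\;\bigl(D(N)-D(N-1)\bigr)\sum_{i:\,Z_i=1}d_i,
\]
where the last term is absent if $N=0$. The last sum has exactly $N$ terms. By Lemma~\ref{lem:coins}, the right-hand side is thus at most $\frac23|\sum_id_i|+\frac2N\cdot N\delta$ in absolute value. Hence $|\phi'(t)|\le|\sum_id_i|+3\delta$ for all $t$. The same bound holds for $|\phi(1)-\phi(0)|$, and $A$ was arbitrary.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $\mathcal{L}=\{i:p_i\le1/2\}$ and $\mathcal{H}=[n]\setminus\mathcal{L}$. We may assume $k\ge2$, since for $k=1$ Property 3 is trivial and rounding down gives the other two.

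\paragraph{Expectations up to $1/2$.}
Start with $q_i=\lfloor kp_i\rfloor/k$ for all $i\in\mathcal{L}$. As long as $\sum_{i\in\mathcal{L}}q_i<\sum_{i\in\mathcal{L}}p_i$, choose an $i\in\mathcal{L}$ with $q_i<p_i$ and raise $q_i$ by $1/k$. No index is chosen twice. At the end each $q_i$ is $\lfloor kp_i\rfloor/k$ or $\lceil kp_i\rceil/k$, and the two totals differ by less than $1/k$. Thus Properties 1 and 2 hold, and $q_i\le\lceil k/2\rceil/k\le2/3$.

Let $T$ be $\mathcal{L}$ with at most one index removed. Then $|\sum_{i\in T}(q_i-p_i)|\le2/k$, and Lemma~\ref{lem:compare} with $\delta=1/k$ gives
\begin{equation}\label{eq:half}
\tv{\sum_{i\in T}X_i-\sum_{i\in T}Y_i}\le\frac5k.
\end{equation}

\paragraph{Expectations above $1/2$.}
Round the numbers $1-p_i$, $i\in\mathcal{H}$, in the same way, and call the results $1-q_i$. Properties 1 and 2 hold again. Replacing $X_i,Y_i$ by $1-X_i,1-Y_i$ applies the same bijection $x\mapsto|T|-x$ to both sums, and so preserves their distance. Hence \eqref{eq:half} also holds when $T$ is $\mathcal{H}$ with at most one index removed.

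\paragraph{Combining the two halves.}
Each index set in Property 3 is the disjoint union of one set $T$ of each kind. By \eqref{eq:add} and \eqref{eq:half}, the distance is at most $10/k$. \qed

\section{Open Problems}

Does the rate $1/k$ persist with $s>2$ strategies, with a constant polynomial in $s$? The bound of \cite{DP08} has a smaller exponent and a constant exponential in $s$. Thinning and differentiation both make sense for random unit vectors, but the second differences then involve the counts of two different strategies, and the cancellation in Lemma~\ref{lem:compare} is no longer immediate.

What is the best constant in Theorem~\ref{thm:main}? It lies between $1/2$ and $10$, and we have made no attempt to optimize it.

\end{document}
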